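\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\title{Near-Quadratic Bounds for Central Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central trajectory summarizes a cluster of moving entities. It follows one entity at a time, jumps only between nearby entities, and keeps the distance to the farthest entity as small as possible. For $n$ trajectories of $\tau$ edges each in $\R^d$, $d\ge2$, van Kreveld, L\"offler, and Staals showed that its worst case complexity lies between $\Omega(\tau n^2)$ and $O(\tau n^{5/2})$, and computed it in $O(\tau n^3)$ time. We reduce both upper bounds to $\tau n^2 2^{O(\sqrt{\log n})}$. We then show that the extra factor is necessary: for every $d\ge3$ the worst case complexity is $\tau n^2 2^{\Theta(\sqrt{\log n})}$. In the plane we prove a lower bound of $\Omega(\tau n^2\log n/(\log\log n)^2)$. So the complexity is quadratic in $n$ only for $d=1$.
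\end{abstract}

\section{Introduction}

Tracking animals, vehicles, or storms produces large collections of \emph{trajectories}. Such a collection is often divided into clusters, and each cluster is replaced by one representative. A representative assembled from pieces of the input has the advantage that it only goes where some entity has actually been.

\paragraph{Central trajectories.}
Van Kreveld, L\"offler, and Staals~\cite{KLS} proposed a representative of this kind that stays in the middle of the cluster and makes only small jumps. We study how complex it can be, and how fast it can be found.

\paragraph{Related work.}
In $\R^1$ a central trajectory has worst case complexity $\Theta(\tau n^2)$. For $d\ge2$ the bounds are $\Omega(\tau n^2)$ and $O(\tau n^{5/2})$, with an $O(\tau n^3)$ time algorithm~\cite{KLS}. We know of no later improvement. That algorithm finds a shortest path in the Reeb graph of Buchin et al.~\cite{BBKSS}, and we keep this framework.

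Our upper bound combines two known ideas: contracting the edges that do not change during a block of updates, as in Eppstein's offline algorithm for minimum spanning trees~\cite{Epp}, and separating first, middle, and last occurrences of a symbol, as in the analysis of Davenport--Schinzel sequences~\cite{SA}. Our main lower bound gains a factor two on each of $h$ levels and has size $2^{O(h^2)}$. The same trade-off underlies T\'oth's point sets with many $k$-sets~\cite{Toth}, although the construction is different.

\paragraph{Problem description.}
We use the model of~\cite{KLS}. There are $n$ entities in $\R^d$, with $d$ constant, and each moves linearly between consecutive times $t_0<\dots<t_\tau$. Let $D_\sigma(t)$ be the distance from entity $\sigma$ to the entity farthest from it at time $t$. Two entities are \emph{$\eps$-connected} at time $t$ if a chain of entities with steps of length at most $\eps$ joins them. A \emph{trajectoid} $\T$ selects an entity $\T(t)$ at each time, and may jump only between $\eps$-connected entities. A \emph{central trajectory} is a trajectoid that minimizes $\int D_{\T(t)}(t)\,dt$. Its complexity is its number of linear pieces. As in~\cite{KLS}, integrating a hyperbolic arc takes constant time. Logarithms have base two, and $[k]=\{1,\dots,k\}$.

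\paragraph{Outline and results.}
In Section~\ref{sec:upper} we bound the complexity by $O(\tau n^2 2^{\sqrt{8\log n}})$, and give an algorithm that needs only a factor $\log n$ more time. Section~\ref{sec:networks} reduces lower bounds to a problem about parabolas in a changing graph. In Section~\ref{sec:three} we use it to prove the lower bound $\tau n^2 2^{\Omega(\sqrt{\log n})}$ for $d\ge3$. Hence, for $d\ge 3$, both the complexity bound and the running time are optimal up to the constant in the exponent. In Section~\ref{sec:two} we prove the lower bound $\Omega(\tau n^2\log n/(\log\log n)^2)$ in the plane, where a gap remains. Section~\ref{sec:ext} discusses extensions.

\section{Entities moving in $\R^d$}\label{sec:upper}

Fix an interval $[t_i,t_{i+1}]$. On it, $D_\sigma^2$ is the upper envelope of $n$ polynomials of degree at most two, so it has at most $2n-1$ pieces. We call the polynomial of a piece a \emph{curve}, and regard it as defined at all times.

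Form a graph with a vertex for each entity and each curve. Two entities are adjacent while their distance is at most $\eps$. A curve is adjacent to its entity during its piece. Every edge is present during one closed interval. We perform the insertions and deletions one at a time, insertions first in case of ties. This gives a sequence of graphs, the \emph{states}, each lasting for a possibly degenerate time interval. Let $m=O(n^2)$ bound the number of states and the number of vertices.

During a state, a trajectoid is confined to one component, and can jump freely within it. So it is optimal to follow the lower envelope of the curves in that component. We bound the total complexity of these envelopes over all components.

\subsection{Complexity}

A curve \emph{appears} on a lower envelope if it is lowest during an interval of positive length. Ties between identical polynomials are broken by a fixed order. An envelope on which $a\geq 1$ curves appear has at most $2a-1$ pieces~\cite{SA}.

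\begin{lemma}\label{lem:split}
Suppose that $a$ curves appear on a lower envelope over an interval. Cut the interval into $b$ parts, and let $a_j$ curves appear in part $j$. Then $\sum_j a_j\le 2a+b$.
\end{lemma}
\begin{proof}
Charge the appearance of $f$ in part $j$ to $f$ if this is the first or last part in which $f$ appears, and to $j$ otherwise. If two curves were charged to $j$, both would appear before, in, and after part $j$. Their difference would change sign three times, which is impossible.
\end{proof}

A \emph{range} is a set of consecutive states. Its \emph{groups} are the components of the graph of edges present in all these states. A group is \emph{touched} if it contains an endpoint of an edge that is inserted or deleted between two states of the range. An untouched group is a component in every state of the range.

Let $h=\lceil\sqrt{\log m}\,\rceil$ and $b=2^h$. Split the range of all states recursively into at most $b$ nearly equal ranges, down to single states. The resulting tree has depth at most $h$. The root \emph{keeps} all its groups. Any other node keeps those of its groups that are unions of touched groups of its parent. Its remaining groups are untouched groups of the parent, so every touched group is kept. A kept group that is untouched is \emph{final}. Since nothing is touched in a leaf, each component of each state is a final group of exactly one range containing that state.

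\begin{lemma}\label{lem:total}
Take the lower envelope of every kept group over its range. These envelopes have total complexity $O(m4^{\sqrt{\log m}})$.
\end{lemma}
\begin{proof}
Let $A_j$ be the number of appearing curves, summed over the kept groups at depth $j$. Then $A_0\le m$. A curve that appears on the envelope of a union also appears on the envelope of the part that contains it. There are at most $2m$ touched groups at each depth, so Lemma~\ref{lem:split} gives
\[ A_{j+1}\le 2A_j+2bm. \]
Hence $\sum_{j\le h}A_j=O(2^hbm)=O(m4^{\sqrt{\log m}})$.
\end{proof}

An optimal trajectoid needs a vertex only at a time $t_i$, at a change of state, or at a break point of the envelope of a final group. With $m=O(n^2)$ we obtain:

\begin{theorem}\label{thm:upper}
Any $n$ trajectories in $\R^d$ with vertices at times $t_0,\dots,t_\tau$ have a central trajectory of complexity $O(\tau n^2 2^{\sqrt{8\log n}})$.
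\end{theorem}

\subsection{Algorithm}

The Reeb graph has an edge for each maximal sequence of consecutive states in which a given set of entities forms a component, and we also cut its edges at the times $t_i$. It is acyclic and has size $O(\tau n^2)$. The weight of an edge is the integral of $\min_\sigma D_\sigma$ over its duration, where $\sigma$ ranges over its entities. A minimum weight path from time $t_0$ to time $t_\tau$ yields a central trajectory~\cite{KLS}. It remains to find the weights.

For each interval $[t_i,t_{i+1}]$ we compute the functions $D_\sigma$ and sort the updates in $O(n^2\log n)$ time. We then process the tree from the root down. A node with $k$ updates has $O(k)$ touched groups, and $O(k)$ edges that are present in some but not all of its states. Treating each touched group as one vertex, we find the kept groups of a child in $O(k)$ time. We compute the envelope of such a group by divide and conquer, using only the curves that appear on the envelopes of its parts during the range of the child. The proof of Lemma~\ref{lem:total} bounds the total length of these lists of curves. So all envelopes take $O(m4^{\sqrt{\log m}}\log m)$ time.

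Finally, we sweep through the states with a dynamic connectivity structure, which needs $O(\log^2m)$ amortized time per operation~\cite{HLT}. This builds the Reeb graph. With one query per final group, it also identifies the Reeb edge that the group belongs to. We add the integral of the square root of the group's envelope to the weight of that edge. A minimum weight path then takes linear time.

\begin{theorem}\label{thm:alg}
A central trajectory of $n$ trajectories in $\R^d$ with vertices at times $t_0,\dots,t_\tau$ can be computed in $O(\tau n^2 2^{\sqrt{8\log n}}\log n)$ time.
\end{theorem}

\section{From networks to moving entities}\label{sec:networks}

A \emph{network} consists of a rooted graph $H$, a family of quadratic polynomials (\emph{curves}), each placed at a vertex of $H$, and $m$ disjoint closed time intervals (\emph{rounds}), each with a set of \emph{active} edges. A curve is \emph{available} in a round if active edges join its vertex to the root. An \emph{activation} is a pair of an edge and a round such that the edge is active in this round but was not in the preceding one, if any. We speak of a \emph{$(b,Z)$-network} if the following hold.
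\begin{itemize}
\item[(N1)] There are at most $20m$ curves and at most $20m$ activations.
\item[(N2)] The interior of each round contains $b$ \emph{samples}. At each sample one available curve, the \emph{winner}, is at least $1/Z$ below all other available curves. The $b$ winners are distinct.
\item[(N3)] The number $m$, the size of $H$, and the absolute values of all coefficients and endpoints of rounds are at most $Z$. The rounds are at least $1/Z$ apart.
\end{itemize}

We will simulate a network about $n^2/m$ times with $O(n)$ entities. The first step is to make the functions $D_\sigma$ repeat prescribed parabolas periodically. Time runs through $[\frac12,n+\frac12]$, and the \emph{phase} $\phi=\phi(t)\in[-\frac12,\frac12]$ is $t$ minus the nearest integer. The first two coordinates of space are $x$ and $y$. Points written with two coordinates have third coordinate zero.

\begin{lemma}\label{lem:periodic}
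Let $P$ be a finite set of polynomials $p(\phi)=X\phi^2+\beta\phi+\gamma$ with integer leading coefficients $|X|\le X_0$. Fix any finite set of linearly moving entities that avoid $y=0$. For $\eta>0$ we can add $O(n+X_0)$ \emph{outer} entities and one entity $\sigma_p$ for each $p\in P$, all moving linearly, and choose a function $\Phi_\eta(t)$, such that as $\eta\to0$:
\begin{itemize}
\item $\sigma_p$ tends uniformly to $(X,0)$, and the outer entities tend to infinity;
\item $2(D_{\sigma_p}-\Phi_\eta)/\eta^2$ stays bounded, and tends to $p(\phi)$ whenever $|\phi|\ne\frac12$;
\item $2(D_\sigma-\Phi_\eta)/\eta^2$ tends uniformly to $+\infty$ for all other entities $\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
For each integer $l$ with $|l|\le n+X_0+1$ take two outer entities
\[ \psi_l^\pm=\Bigl(l-t+\tfrac\eta2(lt-l^2),\ \pm\bigl(\tfrac1\eta+\tfrac\eta2\zeta_l\bigr)\Bigr),\qquad \zeta_l=4lt-2l^2+\eta\bigl(l^3-\tfrac32l^2t\bigr). \]
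Put $Y=2X_0^2+1$ and
\[ \sigma_p=\Bigl(X+\tfrac\eta2(\beta-2X^2),\ \tfrac\eta2y_p\Bigr),\qquad y_p=Y-2X^2+\eta\bigl(3X^3+\tfrac12X^2t+\gamma-2\beta X\bigr). \]
For small $\eta$ we have $y_p>0$, so the entity farthest from $\sigma_p$ is some $\psi_l^-$. With $W=t-l+X$,
\[ \|\sigma_p\psi_l^-\|^2=\eta^{-2}+y_p+\zeta_l+W^2+\eta W(\beta-2X^2+l^2-lt)+O(\eta^2). \]
Write $\phi_l=t-l-X=W-2X$. Expanding both sides verifies the identities
\begin{align*}
W^2-2X^2+4lt-2l^2&=2t^2-\phi_l^2,\\
W(l^2-lt-2X^2)+3X^3+\tfrac12X^2t+l^3-\tfrac32l^2t&=X\phi_l^2+\tfrac12(t\phi_l^2-t^3).
\end{align*}
Therefore
\[ \|\sigma_p\psi_l^-\|^2=\eta^{-2}+Y+2t^2-\phi_l^2+\eta\bigl(p(\phi_l)+\tfrac12(t\phi_l^2-t^3)\bigr)+O(\eta^2). \]
The maximum over $l$ is always within $O(\eta)$ of the value for $\phi_l=\phi$. If $|\phi|\neq\frac12$ and $\eta$ is small, it equals this value. Taking square roots gives the second claim, with
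\[ \Phi_\eta=\tfrac1\eta+\tfrac\eta2(Y+2t^2-\phi^2)+\tfrac{\eta^2}4(t\phi^2-t^3). \]
For the third claim, a fixed entity with second coordinate $y\neq0$ has $D_\sigma\ge1/\eta+|y|-O(\eta)$, and an outer entity has $D_\sigma\ge2/\eta-O(\eta)$. The first claim is immediate.
\end{proof}

\begin{lemma}\label{lem:realize}
There is a constant $c$ with the following property. Suppose that a $(b,Z)$-network exists, with $b,Z\ge2$. Then for all $n\ge Z^c$, $\tau\ge1$, and $\eps>0$ there are $n$ trajectories of $\tau$ edges in $\R^3$ for which every central trajectory has $\Omega(\tau n^2b)$ jumps. If $H$ is planar, the same holds in $\R^2$.
\end{lemma}
\begin{proof}
We may choose $\eps$ and rescale space afterwards. We may also use $O(n)$ entities, since the construction can be padded with extra wire entities. Finally, it suffices to treat $\tau=1$. Indeed, if the motion is played alternately forward and backward, then so can an optimal trajectoid be, and so every central trajectory is optimal on each of the $\tau$ intervals.

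\emph{Preparing the network.}
Rescale the time of the network, which we now call $\theta$, so that $[0,1]$ is divided into an open \emph{gap}, a round, a gap, a round, and so on, ending with a round. All gaps have length at least $Z^{-O(1)}$. Multiply the curves by a sufficiently large $Z^{O(1)}$, and round their leading coefficients to distinct integers. We can do so while every winner still wins by at least $1$. Let $C=Z^{O(1)}$ bound the absolute values of the curves on $[0,1]$.

Add a new root $o$, joined to the old root by a \emph{gate} edge. For each gap $(\theta_1,\theta_2)$ place at $o$ a new curve, the \emph{bait} $\Lambda(\theta-\theta_1)(\theta-\theta_2)+C+1$. Here $\Lambda=Z^{O(1)}$ is an integer, different from all other leading coefficients, and so large that the integral of the bait over its gap is at most $-2C-1$. Outside its gap a bait is at least $C+1$, so the winners do not change.

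The gate is \emph{on} exactly during the rounds. Any other edge is on from the start to the end of each maximal sequence of rounds in which it is active. In total there are at most $21m$ on-intervals.

\emph{Runs and clusters.}
Cut the range of phases into $L=\lfloor n/m\rfloor$ equal \emph{runs}. Run $r$ starts at $\alpha_r$, has midpoint $\bar\alpha_r$, and has local time $\theta=L(\phi-\alpha_r)$. It is \emph{live} if it lies in $[-\frac1{100},\frac1{100}]$, and \emph{idle} otherwise. There are $\Omega(L)$ live runs. Put $f_r=f$ for each curve $f$, with one exception: for idle $r$ we lower the first bait by a constant that puts it below all other curves on $[0,1]$.

For a parameter $K>0$ we will apply Lemma~\ref{lem:periodic} to the polynomials
\[ p_{f,r}(\phi)=L^{-2}f_r\bigl(L(\phi-\alpha_r)\bigr)+K(\bar\alpha_r^2-2\bar\alpha_r\phi). \]
The $L$ entities obtained from $f$ form its \emph{cluster}. They stay arbitrarily close to $(X,0)$, where $X$ is the leading coefficient of $f$.

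\emph{Wires.}
Draw the graph with polygonal edges, such that the $j$th edge passes through the \emph{switch} $(j+\frac12,1)$. Connect each vertex by a pendant edge to the point $(X,0)$ of each of its curves. Cutting the edges at the switches leaves one connected \emph{net} per vertex. We need a drawing of total length $Z^{O(1)}$, and $\eps=1/(20Q)$ with an integer $Q=Z^{O(1)}$, such that:
\begin{itemize}
\item each edge contains a segment of length $10\eps$, parallel to the $y$-axis and centered at its switch;
\item points of different nets are more than $3\eps$ apart, unless both lie on the same such segment.
\end{itemize}
In $\R^3$, first draw a segment of length $\frac12$ through each switch. Give each net its own plane parallel to the $xy$-plane, and reach its prescribed points by wires perpendicular to that plane. Within its plane a net only has to avoid the points where other wires cross.

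If $H$ is planar, subdivide the edges and add the pendant edges. Take a straight-line drawing on a grid of polynomial size~\cite{FPP}, sheared to have distinct integer $y$-coordinates. The prescribed positions have distinct $x$-coordinates. So two piecewise linear maps, $(x,y)\mapsto(x+g_1(y),y)$ followed by $(x,y)\mapsto(x,y+g_2(x))$, move the prescribed vertices into place. These maps and their inverses are $Z^{O(1)}$-Lipschitz. Hence features remain $Z^{-O(1)}$ apart, and there is room to redraw each edge locally at its switch.

Place stationary \emph{wire} entities along the nets with spacing at most $\eps/2$, moved slightly to avoid $y=0$. At a switch $(x_0,1)$ leave an opening, bounded by wire entities at $(x_0,1-\frac12\eps)$ and $(x_0,1+\frac32\eps)$. Every cluster is $\eps$-connected to its net.

\emph{Switches.}
Add \emph{connectors} $(10\eps(t-k),1)$ for $n+Z^{O(1)}$ consecutive integers $k$, so that every switch holds a connector at each integer time. While $|\phi|\le\frac1{100}$, each connector stays within $\eps/10$ of one point. The connector at a switch is then adjacent to the wire below the opening, but not to the wire above it. Any other connector can come within $\eps$ of at most one net.

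Consider an on-interval of an edge in a live run, given by the phases $[\phi_1,\phi_2]$. For it we add a stationary \emph{contact} at
\[ \Bigl(x_0+5\eps(\phi_1+\phi_2),\ 1+\eps\sqrt{1-25(\phi_2-\phi_1)^2}\Bigr), \]
where $(x_0,1)$ is the switch of the edge. The contact is adjacent to the wire above the opening and not to the wire below it. It is within $\eps$ of the connector exactly when $\phi\in[\phi_1,\phi_2]$.

Thus, while $|\phi|\le\frac1{100}$, each wire entity, cluster, contact, and non-isolated connector belongs to one vertex. Entities of different vertices are adjacent only across an edge that is on, and every edge that is on does connect its two nets. We have used $O(mL+n)+Z^{O(1)}=O(n)$ entities.

\emph{The cost of a trajectoid.}
At a time in run $r$, put
\[ E_\sigma=L^2\bigl(2(D_\sigma-\Phi_\eta)/\eta^2+K\phi^2-K(\phi-\bar\alpha_r)^2\bigr). \]
Minimizing $\int D_{\T}$ is equivalent to minimizing $\int E_\T$. For the entity of $p_{f,r'}$, the limit of $E_\sigma$ as $\eta\to0$ is
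\[ f_{r'}\bigl(L(\phi-\alpha_{r'})\bigr)+KL^2\bigl((\phi-\bar\alpha_{r'})^2-(\phi-\bar\alpha_r)^2\bigr). \]
The last term vanishes for $r'=r$, and is positive in the interior of run $r$ otherwise. Choose first $K$ large and then $\eta$ small. By dominated convergence there is a function $e(t)\ge0$, with $\int e$ as small as we wish, such that in run $r$:
\begin{itemize}
\item the entity of $p_{f,r}$ has $E_\sigma\le f_r(\theta)+e$;
\item every entity in the cluster of $f$ has $E_\sigma\ge f_r(\theta)-e$;
\item every entity outside the clusters has $E_\sigma\ge\max_f f_r(\theta)$.
\end{itemize}

Define the \emph{leader} as follows. In an idle run it is the first bait. In a gap of a live run it is the bait of that gap. In a round of a live run it is the lowest available curve. Let $F(t)$ be its value. A trajectoid can follow the leader, so a central trajectory $\T$ has $\int E_\T\le\int F+\int e$.

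In idle runs $E_\T\ge F-e$. In a live run, consider a gap together with the next round. The gate is off during the gap, so $\T$ is at entities of $o$ either throughout the gap or never in it. In the first case $\T$ can reach only available clusters during the round, and $E_\T\ge F-e$ on both intervals. In the second case $E_\T\ge-C-e$ on both intervals, whereas the integral of $F$ over them is at most $(-C-1)/L$. So the second case costs an extra $1/L$, up to $\int e$. It does not occur if $2\int e<1/L$.

Around the samples there are disjoint intervals, independent of $K$ and $\eta$, on which the winner wins by at least $\frac12$. Avoiding the cluster of the winner throughout such an interval costs an extra half of its length. This does not occur either when $\int e$ is small. Hence $\T$ visits $b$ different clusters in every live round, and there are $\Omega(nLm)=\Omega(n^2)$ such rounds.
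\end{proof}

The degeneracies of this construction are inessential. After slightly lengthening the on-intervals of all edges other than the gate, the argument is unaffected by a sufficiently small perturbation. So the lemma also holds in general position.

\section{Entities moving in $\R^3$}\label{sec:three}

We now construct networks with $b=2^h$, for $h\ge2$. Each curve will be a winner in up to $2^h$ rounds. The connections that a round needs will be shared with so many other rounds that each round pays for only $O(1)$ activations.

\subsection{Pencils of parabolas}

Let $A\ge2$ be an integer, and put
\[ \kappa=\frac1{100A},\qquad B=10^4A^2,\qquad w_i=B^{h+1-i}\quad(i\le h),\qquad w_{h+1}=0. \]
For a quadratic polynomial $f$ with leading coefficient $a_f\in[0,2A]$, define
\[ \hat f(t)=\max_x\Bigl(f(x)-\frac{(x-t)^2}{2\kappa}\Bigr)=f(t)+\frac{\kappa f'(t)^2}{2(1-2\kappa a_f)}. \]
This is the standard sup-convolution~\cite{LL}. It is again quadratic, with leading coefficient $\hat a_f=a_f/(1-2\kappa a_f)\le3A$. The maximum is attained at $x=c$ exactly when $t$ equals
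\[ T(f,c)=c-\kappa f'(c), \]
and then $\hat f'(t)=f'(c)$. If $g=f+q$ also has its leading coefficient in $[0,2A]$, completing the square around $c$ gives
\begin{equation}\label{eq:shear}
\hat g(t)-\hat f(t)=q(c)+\frac{\kappa q'(c)^2}{2(1-2\kappa a_g)}\ \ge\ q(c)+\frac\kappa2q'(c)^2\qquad\text{at }t=T(f,c).
\end{equation}

A \emph{pencil} is a set of $b$ curves with the same value and slope at some point $c$, whose leading coefficients lie in $[\frac12,2A]$ and differ pairwise by at least $\frac12$. Its \emph{time} is the common value of $T(f,c)$.

\begin{lemma}\label{lem:pencils}
Let curves with leading coefficients in $[\frac12,2A]$ be placed on a rooted graph $H$. Suppose we have $m$ pencils, whose times are at least $1/Z$ apart, and a set of active edges for each. Assume that
\begin{itemize}
\item the curves $f$ of each pencil are available, and at its time $\hat g\ge\hat f+1$ for every other available curve $g$;
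\item (N1) holds when the pencils are ordered by time;
\item $A$, $m$, the size of $H$, and the absolute values of all coefficients and times are at most $Z$.
\end{itemize}
Then there is a $(b,Z^{O(1)})$-network on $H$.
\end{lemma}
\begin{proof}
Replace each $f$ by $\hat f+\nu(4A-\hat a_f)^2$. A pencil with time $T$ gets the round $[T,T+3\sqrt{\nu A}]$. For a sufficiently small $\nu=Z^{-O(1)}$ the rounds are well separated, and only curves of the pencil can be lowest in its round. Up to a common linear function, these curves are $\hat a_f(t-T)^2+\nu(4A-\hat a_f)^2$. For a member $f_0$, take the sample $t=T+\sqrt{2\nu(4A-\hat a_{f_0})}$. There the curve of $f$ has value $\nu(\hat a_f-\hat a_{f_0})^2$ plus a common constant. So $f_0$ wins by at least $\nu/4$.
\end{proof}

Let $U$ be the set of strings over $\{-1,1\}$ of length at most $h$. A string $u=(s_1,\dots,s_{i-1})$ has \emph{level} $i$. Given weights $\mu_u\ge1$, put
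\[ c_u=\sum_{j<i}s_jw_j,\qquad v_u(x)=\mu_u\bigl((x-c_u)^2-w_i^2\bigr). \]
For $s\in\{-1,1\}^h$ let $s^i$ be its prefix of level $i$, so that $s^{h+1}=s$. Every string extends itself. A combination $\sum d_uv_u$ with integer coefficients is \emph{small} if $\sum|d_u|\mu_u\le A$.

If $u$ has level $i$ and $z$ properly extends $u$, then $|c_z-c_u|$ is within $2w_i/B$ of $w_i$. In other words, $c_z$ is almost a root of $v_u$:
\begin{equation}\label{eq:root}
|v_u(c_z)|\le5\mu_uw_i^2/B,\qquad 1.9\,\mu_uw_i\le|v_u'(c_z)|\le3\mu_uw_i.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $q$ be a small combination of the $v_u$ over the prefixes $u$ of a string $z$. Suppose that its nonzero term of lowest level has level $i$ and is not $v_z$. Then $|q'(c_z)|\ge w_i$ and $|q(c_z)|\le5Aw_i^2/B$.
\end{lemma}
\begin{proof}
By~\eqref{eq:root} and $v_z'(c_z)=0$ we have $|q'(c_z)|\ge1.9w_i-3Aw_i/B\ge w_i$. Every term satisfies $|v_u(c_z)|\le5\mu_uw_i^2/B$, which gives the second bound.
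\end{proof}

A \emph{bundle} of type $s\in\{-1,1\}^h$ is a family of curves
\[ f_r=g+\sum_{i=1}^{h+1}r_iv_{s^i},\qquad r\in[b]^{h+1}, \]
with leading coefficients in $[1,A]$, where $b\sum_i\mu_{s^i}\le A$. Since $v_s=\mu_s(x-c_s)^2$, fixing $r_1,\dots,r_h$ gives a pencil at $c_s$. So a bundle consists of $b^h$ pencils. Each of them is lowest at its own time:

\begin{lemma}\label{lem:win}
If $f$ and $g$ lie in different pencils of a bundle, then $\hat g\ge\hat f+3$ at the time of the pencil of $f$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sep} to $q=g-f$ and $z=s$. By~\eqref{eq:shear}, the difference is at least $w_i^2(\kappa/2-5A/B)\ge B^2/(400A)\ge3$.
\end{proof}

\begin{lemma}\label{lem:time}
Let $u=s^i$ with $i\le h$. Let $f=f_0+q$, where $a_{f_0}\in[0,A]$ and $q$ is a small combination of the $v_z$ over strings $z$ that extend $u$. Then
\[ |T(f,c_s)-T(f_0,c_u)-s_iw_i|\le w_i/10. \]
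\end{lemma}
\begin{proof}
We have $T(f,c_s)-T(f_0,c_u)=(c_s-c_u)(1-2\kappa a_{f_0})-\kappa q'(c_s)$. Here $|c_s-c_u-s_iw_i|\le2w_i/B$ and $2\kappa a_{f_0}\le\frac1{50}$. Moreover $|v_z'(c_s)|\le5\mu_zw_i$ for all $z$ extending $u$, so $\kappa|q'(c_s)|\le w_i/20$.
\end{proof}

\subsection{Complexity}

\begin{lemma}\label{lem:net3}
For every $h\ge2$ there is a $(2^h,2^{O(h^2)})$-network.
\end{lemma}
\begin{proof}
Take all $\mu_u=1$, $A=(h+1)b$, and $M=4AB^{2h}$. For each type $s$ and each $g=\beta x+\gamma$ with $\beta,\gamma\in[M]$, form the corresponding bundle. A curve is a pair $(f_r,r)$ of a polynomial and a label, and equal pairs from different bundles are identified. The label determines the leading coefficient. The other two coefficients are integers in $(-M,2M]$. Since $b=2^h$, the numbers of pencils and of curves are
\[ m=2^hM^2b^h=M^2b^{h+1}\qquad\text{and}\qquad N\le9M^2b^{h+1}=9m. \]

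\emph{The graph.}
Fixing $r_{i+1},\dots,r_{h+1}$ in a bundle of type $s$ gives a set of $b^i$ curves. This set, tagged with $s^i$, is a \emph{box} of level $i$. A box is determined by its tag and any one of its curves, because $v_{s^1},\dots,v_{s^i}$ depend only on the tag. So boxes with the same tag are disjoint, and there are at most $2^{i-1}N/b^i$ boxes of level $i$.

The vertices of $H$ are the boxes and a root. Each curve is placed at its box of level one. The boxes of level $h+1$ are the bundles, and their parent is the root. The parents of a box of level $i\le h$ are the boxes of level $i+1$ that contain it and extend its tag. There is at most one for each value of $s_i$. Every box is joined to its parents.

In the round of a pencil we activate the edge from its bundle to the root. For each smaller box of this bundle we activate the edge to its parent in the bundle. We deactivate all other edges at the root, and the other parent edges of these boxes. Nothing else changes. Then exactly the curves of the bundle are available.

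\emph{Counting activations.}
Fix a box of level $i\le h$ with tag $u$, and consider a pencil of a bundle that has this box. Let $f$ be a curve of the pencil. Let $f_0$ be the curve of the box that has $r_i=1$ and the same $r_1,\dots,r_{i-1}$ as $f$. By Lemma~\ref{lem:time}, the time of the pencil is within $w_i/10$ of $T(f_0,c_u)+s_iw_i$.

There are $b^{i-1}$ possible curves $f_0$. By Lemma~\ref{lem:sep}, their values $T(f_0,c_u)$ differ by at least $\kappa w_{i-1}\ge10w_i$. So the times of all these pencils lie in $2b^{i-1}$ intervals, at distance more than $w_i$ from each other, and $s_i$ is constant on each interval. Hence the parent edges of the box are activated at most $2b^{i-1}$ times. The total number of activations is at most
\[ m+\sum_{i=1}^h2^{i-1}\frac N{b^i}\cdot2b^{i-1}\le m+2N\le19m. \]

\emph{Separating the times.}
Different pencils may still have the same time. We repair this in two steps. First, add to each curve a constant that depends on $(r_1,\dots,r_h)$, using the $b^h$ multiples of $1/(b^h+1)$ in $(0,1)$. This preserves the pencils and their times, and leaves a margin of $2$ in Lemma~\ref{lem:win}.

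A pencil is now determined by its point $c$, its value $y$, and its slope $p$. Indeed, $c=c_s$ determines $s$, the fractional part of $y$ determines $r_1,\dots,r_h$, and then $y$ and $p$ determine $g$. Moreover $E=2\kappa y-c^2$ is nonzero, since $c^2/(2\kappa)$ is an integer and $y$ is not.

Second, replace each curve $f$ by the quadratic polynomial $(1-\lambda x)^2f(x/(1-\lambda x))$, for a small $\lambda>0$. The curves of a pencil now have common slope $p-2\lambda y/(1+\lambda c)$, and a common value, at the point $c/(1+\lambda c)$. So its time changes from $T=c-\kappa p$ to
\[ T+\frac{\lambda E}{1+\lambda c}. \]
As $E\ne0$, this rational function of $\lambda$ determines $T$, $E$, and $c$, and hence the pencil. The difference of two such functions therefore has a nonzero numerator. That numerator has degree at most two, and its coefficients are rationals with numerators and denominators at most $2^{O(h^2)}$.

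Take $\lambda=2^{-c_0h^2}$ for a large constant $c_0$. Then the times are $2^{-O(h^2)}$ apart. All coefficients and times change so little that the margin remains at least $1$, and the intervals used to count activations remain disjoint. Lemma~\ref{lem:pencils} applies with $Z=2^{O(h^2)}$.
\end{proof}

We use Lemma~\ref{lem:realize} with the largest $h$ that $n$ allows, which is $\Theta(\sqrt{\log n})$. Together with Theorem~\ref{thm:upper}, this gives our main result.

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$ and every $\eps>0$, the worst case complexity of a central trajectory of $n$ trajectories in $\R^d$, each with $\tau$ edges, is $\tau n^2 2^{\Theta(\sqrt{\log n})}$.
\end{theorem}

\section{Entities moving in $\R^2$}\label{sec:two}

In the plane we need a planar graph. We can even use a tree, at the price of many more curves.

Give the strings of $U$ the weights $1,20b,(20b)^2,\dots$ in order of nondecreasing level, and put $A=(20b)^{|U|}$. The curves are $f_x=\sum_{u\in U}x_uv_u$ for $x\in[b]^U$, so there are $N=b^{|U|}$ of them. For each type $s$, fixing the coordinates that are not prefixes of $s$ partitions the curves into bundles. In total there are $m=2^hN/b=N$ pencils.

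For a pencil of type $s$, let $U_i$ be the set of strings that extend $s^i$ but not $s^{i+1}$. The \emph{word} of the pencil is
\[ s_1,\ (x_z)_{z\in U_1},\ s_2,\ (x_z)_{z\in U_2},\ \dots,\ s_h,\ (x_z)_{z\in U_h}. \]
Each $U_i$ is listed by decreasing weight, and so ends with $s^i$. The word determines the pencil.

\begin{lemma}\label{lem:words}
The times of distinct pencils differ by at least $1$. The pencils whose words have a given prefix are consecutive in time.
\end{lemma}
\begin{proof}
Consider pencils whose words agree before some position. It suffices to find a threshold $\Delta\ge1$ such that two of them are more than $\Delta$ apart in time if they differ at this position, and less than $\Delta$ apart if they agree there.

For the position of $s_i$, apply Lemma~\ref{lem:time}, where $f_0$ is the common sum over the strings that do not extend $s^i$. It shows that $\Delta=w_i$ works.

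For the position of $x_z$ with $z\in U_i$, put $u=s^{i+1}$. The time of a pencil is within $1.1w_{i+1}$ of
\[ c_u-\kappa\sum_{y\text{ not extending }u}x_yv_y'(c_u). \]
This follows from Lemma~\ref{lem:time} if $i<h$, and is exact if $i=h$. For $y\in U_i$ we have $2\mu_yw_i\le|v_y'(c_u)|\le5\mu_yw_i$. Let $\Delta=\kappa\mu_zw_i$. A difference in $x_z$ contributes at least $2\Delta$. The later letters of $U_i$ together contribute at most $5b\Delta/(20b-1)\le0.3\Delta$. The two errors add at most $2.2w_{i+1}\le0.1\Delta$. So this $\Delta$ works.
\end{proof}

\begin{lemma}\label{lem:net2}
For every $h\ge2$ there is a $(2^h,2^{O(h^22^h)})$-network whose graph is a tree.
\end{lemma}
\begin{proof}
A \emph{block} of level $i\in[h+1]$ is a set of curves obtained by fixing $x_z$ for all strings $z$ of level greater than $i$. The blocks form a tree under inclusion. Each curve is placed at its block of level one.

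In the round of a pencil, every block that meets its bundle activates the edges to the $b$ children that meet the bundle, and deactivates the edges to its other children. Nothing else changes. A block of level one that meets the bundle is contained in it. So exactly the curves of the bundle are available.

An \emph{$i$-window} is a maximal set of pencils whose words agree before the letter $x_{s^i}$. By Lemma~\ref{lem:words} it is consecutive in time. The children that a block of level $i+1$ activates depend only on $s^{i+1}$ and on the coordinates $x_z$ of the other strings of level $i+1$. These are constant in an $i$-window. So the block causes at most $b$ activations per $i$-window.

Consider a pair of such a block and an $i$-window with a bundle that meets it. The pair is determined by $s_1,\dots,s_i$ and by all coordinates other than those of $s^i$ and $s^{i+1}$. Hence there are at most $2^iN/b^2$ pairs, and at most $\sum_{i\le h}2^iN/b\le2m$ activations in total. By Lemmas~\ref{lem:win} and~\ref{lem:words}, Lemma~\ref{lem:pencils} applies with $Z=B^{O(h)}=2^{O(h^22^h)}$.
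\end{proof}

Lemma~\ref{lem:realize} now allows $2^h=\Omega(\log n/(\log\log n)^2)$, and we obtain:

\begin{theorem}\label{thm:plane}
For every $\eps>0$, the worst case complexity of a central trajectory of $n$ trajectories in $\R^2$, each with $\tau$ edges, is $\Omega(\tau n^2\log n/(\log\log n)^2)$.
\end{theorem}

\section{Extensions}\label{sec:ext}

\paragraph{Curved trajectories.}
The complexity remains $\tau n^22^{O(\sqrt{\log n})}$ if the entities move along polynomial arcs of constant degree. Two distinct curves then cross at most $k=O(1)$ times, so they cannot both appear in the same $k+1$ parts of an interval. A curve that appears in $j$ parts appears in at least $j-k$ sets of $k+1$ parts. Hence Lemma~\ref{lem:split} holds with the bound $ka+b^{k+1}$, and the recurrence becomes $A_{j+1}\le kA_j+2b^{k+1}m$. Each pair of entities is within distance $\eps$ during $O(1)$ intervals per edge, and an envelope of $a$ curves has $O(a\log a)$ pieces~\cite{SA}. The claimed bound follows as before.

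\paragraph{The remaining gap.}
We have not determined the constant in the exponent of Theorem~\ref{thm:main}, nor closed the gap between Theorems~\ref{thm:upper} and~\ref{thm:plane} in the plane. The third dimension is used only to let wires cross. So a planar $(2^h,2^{O(h^2)})$-network would extend Theorem~\ref{thm:main} to $d=2$.

\end{document}
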